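\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ol}{\overline}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sing}{\operatorname{sing}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Poles and multiply connected wandering domains]{Poles and the topology of multiply connected wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 30D05, 37F10}

\begin{abstract}
Rippon and Stallard proved that a wandering domain of a transcendental meromorphic function with finitely many poles is a Baker wandering domain if and only if infinitely many components in its orbit are multiply connected. We prove an inequality, valid for all transcendental meromorphic functions, which bounds the changes of connectivity along an orbit in terms of the number of poles that the orbit surrounds. The inequality extends their criterion and is exact: for each $p$, we find all the connectivity sequences that are possible with at most $p$ poles. We also show that such a function has at most $p$ grand orbits of multiply connected wandering domains other than Baker wandering domains. Finally, we classify up to homeomorphism the wandering domains of functions with finitely many poles, and so determine when the topology of a single component decides whether it is a Baker wandering domain.
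\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\hat\C$ be a transcendental meromorphic function, possibly entire, with iterates $f^n$. The {\it Fatou set} $F(f)$ is the largest open subset of $\C$ in which all the iterates are defined and form a normal family, and the {\it Julia set} is $J(f)=\hat\C\setminus F(f)$; see [\ref{Berg}] for the basic theory. Closures and boundaries are taken in $\hat\C$. A set {\it surrounds} the points of its bounded complementary components, and the {\it connectivity} $c(U)$ of a domain $U$ is the number of components of $\hat\C\setminus U$. Unless we say otherwise, poles are counted without multiplicity.

Given a Fatou component $U$, let $U_n$ be the Fatou component containing $f^n(U)$. If the $U_n$ are distinct, then $U$ is a {\it wandering domain}. It is a {\it Baker wandering domain} if, in addition, $U_n$ is bounded and surrounds $0$ for all large $n$, and ${\rm dist}(0,U_n)\to\infty$.

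Baker [\ref{B75}], [\ref{B84}] proved that every multiply connected Fatou component of an entire function is a Baker wandering domain. Rippon and Stallard [\ref{RS08}] showed that a single pole is enough to make this false. For the class $M_F$ of transcendental meromorphic functions with finitely many poles they obtained the following substitute [\ref{RS08}, Theorems~1 and~3]; a result close to part~(a) is due to Qiu and Wu [\ref{QW}]. Here $\sing(f^{-1})$ is the set of critical values and finite asymptotic values.

\begin{theoremA}
Let $f\in M_F$ and let $U$ be a wandering domain of $f$.
\begin{itemize}
\item[(a)] $U$ is a Baker wandering domain if and only if $c(U_n)\ge2$ for infinitely many $n$.
\item[(b)] If $c(U)\ge 2$ and no $U_n$, $n\ge1$, meets $\sing(f^{-1})$, then $U$ is a Baker wandering domain.
\item[(c)] If $U$ is a Baker wandering domain, then $c(U_n)$ is eventually $2$ or eventually $\infty$.
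\end{itemize}
\end{theoremA}

With infinitely many poles there is much more freedom, as was first seen in the examples of Baker, Kotus and L\"u [\ref{BKL}]. Zheng showed that $c(U_n)$ is eventually constant or eventually at most $2$; see [\ref{HWZ}, Theorem~B] and [\ref{FR}, Lemma~6.2]. Ferreira [\ref{Fer}] and Huang, Wu and Zheng [\ref{HWZ}] gave examples where it is not eventually constant. Mart\'i-Pete, Rempe and Waterman [\ref{MRW}] showed that every bounded regular domain is a wandering domain of some meromorphic function. For entire functions, the connectivity of Baker wandering domains is studied in [\ref{KS}], [\ref{BZ}], [\ref{BRS}] and [\ref{RS19}]. A recent survey is [\ref{DN}].

In this paper we determine exactly what a given number of poles allows. We attach a cost $\kappa(a,b)$ to the passage from connectivity $a$ to connectivity $b$, where $a,b\in\{1,2,\ldots,\infty\}$. First put
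\[
\kappa(a,1)=a-1,\qquad \kappa(a,2)=0,\qquad \kappa(\infty,b)=0\ \ (b\ge2),\qquad \kappa(a,\infty)=\infty\ \ (a<\infty).
\]
If $a<\infty$ and $3\le b<\infty$, then we define integers $d$ and $\nu$ by
\begin{equation}\label{division}
a-2=d(b-2)+\nu,\qquad 0\le\nu<b-2,
\end{equation}
and put $\kappa(a,b)=\max\{0,\nu-d+1\}$ if $\nu\le 2d-2$, and $\kappa(a,b)=\infty$ otherwise.

Our first result is proved in Section~2.

\begin{theorem}\label{main}
Let $U$ be a wandering domain of a transcendental meromorphic function $f$, and let $p(U)$ be the number of poles of $f$ that are surrounded by at least one $U_n$.
\begin{itemize}
\item[(a)] We have
\[
\sum_{n=0}^\infty\kappa\bigl(c(U_n),c(U_{n+1})\bigr)\le p(U).
\]
\item[(b)] If $p(U)<\infty$, then $U$ is a Baker wandering domain if and only if $c(U_n)\ge2$ for infinitely many $n$.
\item[(c)] If $p(U)<\infty$, $c(U)\ge2$ and each $U_n$, $n\ge1$, contains at most one point of $\sing(f^{-1})$, then $U$ is a Baker wandering domain.
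\end{itemize}
\end{theorem}

The next theorem shows that part~(a) and Theorem~A leave no further restriction on the connectivities to be found. The case $p=0$ is that of entire functions.

\begin{theorem}\label{sequences}
Let $p\ge0$ be an integer and let $(c_n)_{n\ge0}$ be a sequence in $\{1,2,\ldots,\infty\}$. There is a transcendental meromorphic function with at most $p$ poles and a wandering domain $U$ such that $c(U_n)=c_n$ for all $n$ if and only if
\[
\sum_{n=0}^\infty\kappa(c_n,c_{n+1})\le p
\]
and one of the following holds:
\begin{itemize}
\item[(i)] $c_n=1$ for all large $n$;
\item[(ii)] $2\le c_n<\infty$ for all $n$, and $c_n=2$ for all large $n$;
\item[(iii)] $c_n=\infty$ for all $n$.
\end{itemize}
The poles can be taken to be simple. The component $U$ is a Baker wandering domain precisely in cases {\rm(ii)} and {\rm(iii)}.
\end{theorem}

For instance, the sequence $9,5,2,2,\ldots$ occurs for an entire function, $10,5,2,2,\ldots$ needs exactly one pole, $3,1,2,1,1,\ldots$ needs exactly three, and $7,5,2,2,\ldots$ never occurs.

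The count behind Theorem~\ref{main} applies to all orbits at once. It shows that, in $M_F$, finitely many components account for every failure of Baker's theorem for wandering domains. As usual, $U$ and $V$ are in the same {\it grand orbit} if $U_m=V_n$ for some $m$ and $n$.

\begin{theorem}\label{finite}
Let $f\in M_F$ have $p$ poles, and let $\mathcal W$ be the set of multiply connected Fatou components that $f$ maps into simply connected ones.
\begin{itemize}
\item[(a)] We have $\sum_{W\in\mathcal W}(c(W)-1)\le p$. A multiply connected wandering domain $U$ is a Baker wandering domain if and only if no $U_n$ belongs to $\mathcal W$.
\item[(b)] At most $p$ grand orbits contain a multiply connected component but contain neither a Herman ring nor a Baker wandering domain.
\end{itemize}
Both bounds are attained for every $p$.
\end{theorem}

This may be compared with the result of Dom\'inguez and Fagella [\ref{DF}] that the number of poles bounds the number of invariant Herman rings.

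Baker's theorem refers only to $U$, whereas Theorem~A refers to its whole orbit. We next ask how much can be deduced from $U$ alone. We call the components of $\hat\C\setminus U$ the {\it ends} of $U$. With the quotient topology they form a compact, metrizable, totally disconnected space $\E(U)$. Put $\E^{(0)}(U)=\E(U)$ and let $\E^{(k+1)}(U)$ be the set of non-isolated points of $\E^{(k)}(U)$. We say that $U$ has {\it type $(k,m)$}, for integers $k\ge0$ and $m\ge1$, if $\E^{(k)}(U)$ has exactly $m$ points. Thus type $(0,m)$ means connectivity $m$. We say that $U$ has {\it type $(C,m)$}, for an integer $m\ge0$, if $\E(U)$ consists of a Cantor set and $m$ isolated points. Each type determines a plane domain up to homeomorphism; see [\ref{MS}] and [\ref{Ric}].

\begin{theorem}\label{types}
Let $G$ be a plane domain.
\begin{itemize}
\item[(a)] $G$ is homeomorphic to a wandering domain of some $f\in M_F$ which is not a Baker wandering domain if and only if $G$ has type $(k,m)$ for some $k\ge0$ and $m\ge1$. One simple pole suffices in every case.
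\item[(b)] $G$ is homeomorphic to a Baker wandering domain of some $f\in M_F$ if and only if $G$ has type $(0,m)$ with $m\ge2$, type $(1,m)$ with $m\ge1$, or type $(C,m)$ with $m\ge0$.
\end{itemize}
\end{theorem}

Part~(b) is related to work of Rippon and Stallard [\ref{RS19}], who showed that Baker wandering domains of entire functions can have uncountably many ends. Comparing the two parts gives a criterion involving only one component.

\begin{corollary}
Let $f\in M_F$ and let $U$ be a wandering domain of $f$ with infinitely many non-isolated ends. Then $U$ is a Baker wandering domain if and only if it has uncountably many ends. Every multiply connected domain with only finitely many non-isolated ends is homeomorphic to wandering domains of both kinds.
\end{corollary}

Section~4 contains four examples. The first shows that no condition on the sparseness of the poles can replace the hypothesis $p(U)<\infty$ in Theorem~\ref{main}(b).

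\begin{example}\label{ex1}
Let $\mathcal P\subset\C$ be an infinite set with no finite accumulation point. There is a meromorphic function whose set of poles is $\mathcal P$ and which has a wandering domain $U$, not a Baker wandering domain, with $c(U_n)\ge2$ for all $n$.
\end{example}

The other three provide the existence statements in Theorems~\ref{sequences}, \ref{finite} and~\ref{types}. The {\it cost} of a sequence $(c_n)$ is $\sum\kappa(c_n,c_{n+1})$.

\begin{example}\label{ex2}
Given finitely many sequences satisfying {\rm(i)}, with total cost $p<\infty$, there is a function in $M_F$ with exactly $p$ poles, all simple, for which these are the connectivity sequences of wandering domains in distinct grand orbits.
\end{example}

\begin{example}\label{ex3}
Every sequence satisfying {\rm(ii)} or {\rm(iii)}, with cost $p<\infty$, is the connectivity sequence of a Baker wandering domain of a function with exactly $p$ poles, all simple. Every type in Theorem~\ref{types}(b) is that of a Baker wandering domain of a function in $M_F$.
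\end{example}

\begin{example}\label{ex4}
There is a function in $M_F$ whose only pole is simple, which has no Baker wandering domains, and which has wandering domains of type $(k,m)$ for all $k,m\ge1$.
\end{example}

\section{Proof of Theorem~\ref{main}}

We write $B(z,r)$ for an open disc and $N_r(E)$ for the open $r$-neighbourhood of a set $E$. The end of a domain $U\subset\C$ that contains $\infty$ is its {\it outer end}, and the other ends are its {\it holes}. The boundary of an end is a connected subset of $\partial U$. An end $K$ is {\it finite} if $\infty\notin\partial K$. Thus all ends are finite except for the outer end of an unbounded domain.

A Jordan curve $\gamma\subset U$ divides $U$ into two domains, which we call {\it sides}. For a side $Y$, let $\E(Y)$ be the set of ends of $U$ in the same component of $\hat\C\setminus\gamma$ as $Y$. These sets are open and closed, and form a base for the topology of $\E(U)$. A smooth exhaustion of $U$ shows that finitely many distinct ends belong to disjoint sides, which can be chosen to avoid a given compact subset of $U$, and to be bounded if the ends are finite. We shall also use the fact that a closed curve which surrounds a point contains a Jordan curve which surrounds that point [\ref{Kur}, \S61].

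In Lemmas~\ref{ends}, \ref{survive} and~\ref{cost}, $U$ and $V$ are Fatou components with $f(U)\subset V$. If $K$ is a finite end of $U$, then $f(\partial K)$ is a connected subset of $\partial V$. So it lies in one end of $V$, which we denote by $f_*K$. If $U$ is bounded, then $f:U\to V$ is proper and $f(\partial U)=\partial V$ [\ref{RS08}, Theorem~2], so $f_*$ is onto. Our first lemma is a local relative of [\ref{RS08}, Theorem~4].

\begin{lemma}\label{ends}
\begin{itemize}
\item[(a)] Let $Y$ be a bounded side of a Jordan curve $\gamma\subset U$, and let $Z\subset V\setminus f(\gamma)$ be a domain that meets $f(Y)$. Then $Z\subset f(Y)$, and every end of $V$ that meets $\ol Z$ belongs to $f_*\E(Y)$.
\item[(b)] The map $f_*$ is continuous, open and locally finite-to-one. A finite end $K$ belongs to $\E^{(k)}(U)$ if and only if $f_*K\in\E^{(k)}(V)$.
\item[(c)] If a hole $K$ of $U$ contains no pole, then $f_*K$ is a hole of $V$ and $f(K)=f_*K$.
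\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $f(Y)\cap Z$ is open. It is closed in $Z$, because $Y$ is bounded and $f(\partial Y)\subset f(\gamma)\cup J(f)$. Hence $Z\subset f(Y)$ and $\ol Z\subset f(\ol Y)$. Each point of $\ol Z\setminus V$ is therefore the image of a point of $\ol Y\setminus U$, and such a point lies on the boundary of an end in $\E(Y)$.

(b) Continuity follows from the continuity of $f$ on $\partial U\cap\C$. Let $Y$ be a bounded side of $\gamma$ and let $K\in\E(Y)$. Choose a side $Z$ in $V$ which avoids $f(\gamma)$ and has $f_*K\in\E(Z)$. Then $f(Y)$ meets $Z$, so $\E(Z)\subset f_*\E(Y)$ by~(a). Thus $f_*$ is open.

Suppose that $l$ ends in $\E(Y)$ have the same image. Choose disjoint sides in $Y$ for these ends, and one side $Z$ as above that serves for all of them. By~(a), each point of $Z$ has at least $l$ preimages in $Y$. Since $f$ has bounded valence in $Y$, this bounds $l$.

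Under a continuous, open, locally finite-to-one map, a point is isolated if and only if its image is isolated. The restriction to the non-isolated points again has these three properties, so the last assertion follows by induction.

(c) Let $G\supset K$ be a bounded Jordan domain which contains no pole and has $\partial G\subset U$. Since $\partial f(G)\subset V$, each end of $V$ either lies in the bounded set $f(G)$ or is disjoint from it. Hence $L=f_*K$ is a hole and $L\subset f(G)$. Letting $G$ shrink to $K$ gives $L\subset f(K)$. Conversely, $\partial f(K)\subset f(\partial K)\subset L$, and $\hat\C\setminus L$ is connected and contains $\infty$. So $f(K)\subset L$.
\end{proof}

We say that an end $K$ of $U$ is {\it outward} if either $K$ is not finite or $f_*K$ is the outer end of $V$. Let $e(U)$ be the number of outward ends. Then $1\le e(U)\le\infty$, and $e(U)=c(U)$ if $V$ is simply connected.

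The next lemma is the key to Theorems~\ref{main} and~\ref{finite}. Its proof develops the argument in [\ref{RS08}, proof of Theorem~1(a)], where the maximum principle is applied to the ring between two Fatou components.

\begin{lemma}\label{count}
Let $\mathcal U$ be a collection of Fatou components, and suppose that exactly $p$ poles are surrounded by at least one member of $\mathcal U$. Then
\[
\sum_{U\in\mathcal U}(e(U)-1)\le p.
\]
\end{lemma}

\begin{proof}
Take distinct $U^1,\ldots,U^s\in\mathcal U$, and let $V^i$ be the Fatou component containing $f(U^i)$. Select $e_i$ outward ends of $U^i$, where $1\le e_i<\infty$. Choose a closed domain $Q_i\subset U^i$, bounded by $l_i$ disjoint Jordan curves, such that the selected ends lie in different complementary components of $Q_i$. Mark the $e_i$ curves that bound these components.

The set $\hat\C\setminus\bigcup Q_i$ has $1+\sum(l_i-1)$ components, and each of our curves borders exactly one of them. There are $\sum(l_i-e_i)$ unmarked curves. Hence at least $1+\sum(e_i-1)$ components are bordered only by marked curves, and at least $\sum(e_i-1)$ of these are bounded. It suffices to show that each such bounded component $G$ contains a pole, since that pole is surrounded by the outer boundary curve of $G$.

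Let $\gamma\subset\partial Q_i$ be a boundary curve of $G$, let $Y$ be the side of $\gamma$ in $U^i$ that does not meet $Q_i$, and let $K\in\E(Y)$ be the selected end. As $Y$ meets no $Q_j$, we have $Y\subset G$. Also $\partial K\subset\ol Y\cap J(f)$ and $\partial G\subset F(f)$, so $\partial K\subset G$. Thus $K$ is finite, and
\begin{equation}\label{meets}
f(G)\text{ meets the outer end of }V^i\text{ whenever }Q_i\text{ borders }G.
\end{equation}

Suppose that $G$ contains no pole. Then $f(\ol G)$ is a continuum in $\C$. Let $\Omega$ be its complementary component containing $\infty$. The set $\partial\Omega$ is connected and lies in $f(\partial G)$, so $\partial\Omega\subset V^i$ for some $i$ such that $Q_i$ borders $G$. The outer end of $V^i$ is connected, contains $\infty$ and avoids $\partial\Omega$. It therefore lies in $\Omega$, contrary to \eqref{meets}.
\end{proof}

\begin{lemma}\label{survive}
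If $e(U)=1$ and a closed curve $\gamma\subset U$ surrounds a point of $J(f)$, then $f(\gamma)$ surrounds a point of $J(f)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is a Jordan curve. Then $\E(Y)\ne\emptyset$ for both sides $Y$ of $\gamma$. If the conclusion fails, then the union $T$ of $f(\gamma)$ and its bounded complementary components lies in $V$, and $Z=V\setminus T$ is a domain whose closure meets every end of $V$. If $Y$ is unbounded, then $\E(Y)$ contains an outward end by definition. If $Y$ is bounded, then $f(Y)$ accumulates at $\partial V$ and so meets $Z$. In this case $\E(Y)$ contains an outward end by Lemma~\ref{ends}(a). Hence $e(U)\ge2$, a contradiction.
\end{proof}

\begin{lemma}\label{cost}
We have $\kappa(c(U),c(V))\le e(U)-1$.
\end{lemma}

\begin{proof}
Put $a=c(U)$ and $b=c(V)$. There is equality if $b=1$. If $b=2$, or if $a=\infty$ and $b\ge2$, then there is nothing to prove. So let $a<\infty$ and $b\ge3$.

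Bolsch [\ref{Bol}] showed that $f:U\to V$ either is proper or has infinite valence, and that in the latter case $c(V)\ge3$ implies $c(U)=\infty$. Hence $f:U\to V$ is proper, of degree $d'$ say. Over each end of $V$ there lie between $1$ and $d'$ ends of $U$, and those over the outer end are outward. So $b<\infty$ and
\[
a\le d'b,\qquad a\le d'(b-1)+e(U).
\]
By the Riemann--Hurwitz formula, $a-2=d'(b-2)+\nu'$ with $\nu'\ge0$. The two inequalities now become $\nu'\le2d'-2$ and $\nu'-d'+1\le e(U)-1$. The integers in \eqref{division} satisfy $d\ge d'$ and $\nu\le\nu'$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part~(a) follows from Lemmas~\ref{count} and~\ref{cost}, since the $U_n$ are distinct.

In part~(b) one implication is trivial. For the other, suppose that $p(U)<\infty$ and that infinitely many $U_n$ are multiply connected. By Theorem~A(a), it is enough to show that $f\in M_F$. Assume that $f$ has infinitely many poles.

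By Lemma~\ref{count}, there is an $N$ such that $U_N$ is multiply connected and $e(U_n)=1$ for $n\ge N$. Take a Jordan curve $\gamma\subset U_N$ that surrounds a point of $J(f)$. By Lemma~\ref{survive}, every $f^n(\gamma)$ surrounds a point of $J(f)$. Since the iterated preimages of $\infty$ are dense in $J(f)$, infinitely many $f^n(\gamma)$ surround a pole; see [\ref{RS08}, Lemma~2]. As $p(U)<\infty$, infinitely many surround the same pole $z_0$.

We finish as in [\ref{RS08}, Lemma~3]. Limit functions in a wandering domain are constant, so a subsequence of these curves tends to a point, which can only be $\infty$ or $z_0$. In the second case they contain Jordan curves around $z_0$ whose images tend to $\infty$ and wind round $0$. In both cases every disc is surrounded by some $U_n$. Thus $p(U)=\infty$, a contradiction.

For part~(c), it suffices by~(b) to show that $U_n$ is simply connected whenever $U_{n+1}$ is. Choose $v\in U_{n+1}$ so that $U_{n+1}\setminus\{v\}$ avoids $\sing(f^{-1})$. Then $U_n\setminus f^{-1}(v)$ is a covering of a punctured disc, so it is conformally a disc or a punctured disc. Since $J(f)$ has no isolated points, the puncture, if there is one, belongs to $U_n$. Hence $U_n$ is simply connected.
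\end{proof}

\section{Proofs of Theorems~\ref{sequences}, \ref{finite} and~\ref{types}}

In this section we assume Examples~\ref{ex2}--\ref{ex4}, whose proofs do not use these three theorems. Note that if $f$ has a Baker wandering domain, then all its Fatou components are bounded.

\begin{proof}[Proof of Theorem~\ref{sequences}]
The inequality is necessary by Theorem~\ref{main}(a). If $U$ is not a Baker wandering domain, then (i) holds by Theorem~\ref{main}(b). If it is one, then all the maps $f:U_n\to U_{n+1}$ are proper. So the numbers $c(U_n)$ are all infinite, or all finite and non-increasing, and Theorem~A(c) gives (ii) or~(iii). The converse is given by Examples~\ref{ex2} and~\ref{ex3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The inequality in (a) follows from Lemma~\ref{count}, since $e(W)=c(W)$ for $W\in\mathcal W$. The criterion follows from Theorem~\ref{sequences}.

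If $f$ is entire, then (b) is Baker's theorem. If $f$ has just one pole and omits it, then $f$ has at most one multiply connected Fatou component [\ref{B87}, Theorem~1]. Otherwise, $f$ has a pole that is not omitted. Suppose that $U$ is multiply connected and $e(U_n)=1$ for all $n$. By Lemma~\ref{survive}, $U$ contains a Jordan curve all of whose images surround points of $J(f)$. By [\ref{RS08}, Lemma~3], $U$ is then a Baker wandering domain or some $U_n$ is a Herman ring. So each grand orbit counted in (b) contains a component with $e\ge2$, and Lemma~\ref{count} gives the bound.

Example~\ref{ex2}, applied to $p$ copies of $2,1,1,\ldots$, gives equality in both parts.
\end{proof}

For Theorem~\ref{types} we need absorbing annuli. The existence of large annuli in $U_n$ is due to Zheng [\ref{Zhe}], and the absorbing property was proved for entire functions in [\ref{BRS}]. We include a short proof for $M_F$.

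\begin{lemma}\label{absorb}
Let $U$ be a Baker wandering domain of $f\in M_F$. For large $n$ there are round annuli $\Lambda_n\subset U_n$, centred at $0$, with the following properties.
\begin{itemize}
\item[(a)] If $T\subset U$ is compact, then $f^n(T)\subset\Lambda_n$ for large $n$.
\item[(b)] If $Y$ is a side in $U$ with $\E(Y)\ne\emptyset$, then for large $n$ the set $f_*^n\E(Y)$ consists of all the ends of $U_n$ inside $\Lambda_n$, or all those outside $\Lambda_n$, or both.
\item[(c)] If $f_*$ takes the holes of $U_n$ to holes for every $n\ge0$, then either all holes of $U$ are isolated in $\E(U)$ or none is.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a value $w_0$ that $f$ assumes infinitely often. Let $\Delta$ be a disc about $0$ that contains $w_0$, all the poles, and more $w_0$-points than poles, counting multiplicity. We may assume that every $U_n$ surrounds $\Delta$. Let $\gamma\subset U$ be an analytic Jordan curve around $\Delta$.

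If $f^n(\gamma)$ contains a Jordan curve $\sigma_n$ around $\Delta$, then by the argument principle $f(\sigma_n)$ has a positive winding number $\omega_n$ about $w_0$, and hence about $0$. By induction, $\sigma_n$ exists for all $n$. These curves surround larger and larger discs, so $\omega_n\to\infty$. Moreover,
\[
2\pi\omega_n\le\int_{\sigma_n}\left|\frac{f'}{f}\right||dz|\le\int_\gamma\left|\frac{(f^{n+1})'}{f^{n+1}}\right||dz|.
\]
Thus $\max_\gamma|(\log f^n)'|\to\infty$. Apply Bloch's theorem to branches of $\log f^n$ in discs of a fixed small radius centred on $\gamma$. We obtain points $z_n$ in a compact subset of $U$, and $L_n\to\infty$, such that
\[
\{w:|f^n(z_n)|/L_n<|w|<L_n|f^n(z_n)|\}\subset U_n.
\]
Let $\Lambda_n$ be the largest annulus in $U_n$, centred at $0$, that contains this one.

Each boundary circle of $\Lambda_n$ contains a point $\zeta_n\notin U_n$. The functions $f^n/\zeta_n$ omit $0$ and $1$ in $U$, so they form a normal family. Their values at $z_n$ tend to $\infty$ for the inner circle and to $0$ for the outer circle. By Hurwitz's theorem, they have the same limits locally uniformly in $U$. This proves~(a).

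(b) Let $Y$ be a side of $\gamma'$. For large $n$, the curve $f^n(\gamma')$ lies in a closed round annulus in $\Lambda_n$, whose complement in $U_n$ consists of two domains. The proof of Lemma~\ref{ends}(a) applies to $f^n$, which is analytic on $\ol U$, with either of these domains as $Z$. This gives~(b).

(c) If $\E(Y)$ is non-empty and consists of holes, then by (b) the set $f_*^n\E(Y)$ is the set of ends inside $\Lambda_n$, for large $n$. If some hole of $U$ is isolated, it follows that there is only one end inside $\Lambda_n$. This end is isolated, and every hole of $U$ is mapped to it for large $n$. So every hole is isolated, by Lemma~\ref{ends}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{types}]
(a) If $U$ is not a Baker wandering domain, then some $U_N$ is simply connected, so $\E^{(1)}(U_N)=\emptyset$. By Lemma~\ref{ends}(b), if $\E^{(k)}(U_{n+1})=\emptyset$, then $\E^{(k)}(U_n)$ contains no finite end, and so $\E^{(k+1)}(U_n)=\emptyset$. Hence $\E^{(N+1)}(U)=\emptyset$. The last non-empty set $\E^{(k)}(U)$ is compact and discrete, so $U$ has type $(k,m)$ for some $m$.

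For the converse, use Example~\ref{ex4} if $k\ge1$, and Example~\ref{ex2} with the sequence $m,2,1,1,\ldots$ if $k=0$.

(b) Let $U$ be a Baker wandering domain. For large $n$, the outer boundary of $U_n$ is mapped to that of $U_{n+1}$ (see [\ref{RS08}, proof of Theorem~3]), and $e(U_n)=1$ by Lemma~\ref{count}. So Lemma~\ref{absorb}(c) applies to some $U_N$. Thus $\E(U_N)$ has at most one non-isolated point or at most one isolated point. The map $f_*^N:\E(U)\to\E(U_N)$ is finite-to-one, by compactness. By Lemma~\ref{ends}(b), $\E(U)$ has only finitely many non-isolated points or only finitely many isolated points. Since $c(U)\ge2$, this leaves just the listed types. The converse is given by Example~\ref{ex3}.
\end{proof}

\section{Examples}

Three of our examples use approximation theory, a method introduced into this subject by Eremenko and Lyubich [\ref{EL}]. As in [\ref{HWZ}], we separate Fatou components by sets that lie in an attracting basin.

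\begin{lemma}\label{approx}
Let $E_j$ be disjoint closed convex subsets of $\C$, only finitely many of which meet any disc, and let $\eps_j>0$. Suppose that $s$ is meromorphic in $\C$ and that $g-s$ is continuous on $E=\bigcup E_j$ and analytic in its interior. Then there is a meromorphic $f$ such that $f-s$ is entire and $|f-g|<\eps_j$ on $E_j$ for all $j$.
\end{lemma}

\begin{proof}
The set $\hat\C\setminus E$ is connected and locally connected at $\infty$, so Arakelyan's theorem [\ref{Gai}] applies. Choose an entire $u$ with $|u+1-\log\eps_j|<1$ on each $E_j$, and then an entire $v$ with $|v-(g-s)e^{-u}|<1$ on $E$. Put $f=s+ve^u$.
\end{proof}

When $g$ has finitely many poles, we take $s$ to be the sum of its principal parts, so that $f$ has the same poles as $g$.

\begin{proof}[Proof of Example~\ref{ex1}]
After a rotation, we can choose $p_n\in\mathcal P$ with $\Re p_0>10$ and $\Re p_{n+1}>\Re p_n+10$. Choose $r_n\in(0,1)$ so that $\ol B(p_n,3r_n)$ contains no other point of $\mathcal P$. On this disc put
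\[
g(z)=p_{n+1}+2r_{n+1}+\frac{r_nr_{n+1}}{4(z-p_n)},
\]
and allow the error $r_{n+1}/4$. Take a vertical line between each pair of consecutive discs, and a disc $\ol B(\xi,r)$ in the left half-plane, all avoiding $\mathcal P$. On these sets put $g=\xi$, and allow the error $r/2$. Apply Lemma~\ref{approx}, where $s$ has a simple pole at each point of $\mathcal P$, no other poles, and the same residue as $g$ at each $p_n$.

Each annulus $\{r_n<|z-p_n|<3r_n\}$ is mapped into the next. So it lies in a Fatou component $U_n$ in which the iterates tend to $\infty$, and $U_n$ surrounds the pole $p_n$. The lines lie in an attracting basin. Hence the $U_n$ are distinct and are not Baker wandering domains.
\end{proof}

In Examples~\ref{ex2} and~\ref{ex3} we build an orbit backwards, one component at a time. The components are known only approximately until the construction ends, so we record the information we need as follows. A {\it frame} is a pair $(A,D)$ of disjoint compact subsets of $\C$, where $D$ is a disc and $A$ is either a closed Jordan domain or a closed topological annulus surrounding $D$. In the second case the frame is {\it annular}. A domain $V\subset\C$ {\it fits} $(A,D)$ if $A\subset V$ and $D\cap V=\emptyset$.

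\begin{lemma}\label{model}
Let $(A,D)$ be a frame, let $d\ge1$ and let $0\le\nu\le2d-2$. If the frame is not annular, assume that $\nu\ge d-1$. Then there are a frame $(A',D')$, a number $\eps>0$, and a rational function $R$ with $R(\infty)=\infty$ and exactly $\max\{0,\nu-d+1\}$ finite poles, all simple, such that the following holds.

If $V$ fits $(A,D)$, and $\Phi$ is analytic in $X=R^{-1}(N_1(V))$ with $|\Phi-R|<\eps$, then $U=\Phi^{-1}(V)$ is a domain that fits $(A',D')$, and $\Phi:U\to V$ is proper, of degree $d$, with $\nu$ critical points counting multiplicity.

The frame $(A',D')$ is annular if $(A,D)$ is annular or $\nu\ge d$.
\end{lemma}

\begin{proof}
Let $w$ be the centre of $D$. Choose a smoothly bounded $A_0\subset\inte A$ such that $(A_0,D)$ is a frame of the same kind. Choose $q$ and $\delta\in(0,1/4)$ with $N_\delta(A_0)\subset A$, $B(q,4\delta)\subset A_0$ and $B(w,4\delta)\subset D$.

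If $l=\nu-d+1\ge0$, put
\[
R(z)=q+\frac{\eta z^d}{(z-1)(z-2)\cdots(z-l)}.
\]
As $l\le d-1$, we have $R(\infty)=\infty$, and $R$ has $d+l-1=\nu$ finite critical points. Take $\eta>0$ so small that their images lie in $B(q,\delta)$. If $\nu<d-1$, put
\[
R(z)=q+\eta\int_0^zt^\nu(1-t)^{d-1-\nu}\,dt,
\]
where $\eta\in\C$ is chosen so that $R(1)=w$. In both cases $R$ has degree $d$, exactly $\nu$ critical points lie over $B(q,\delta)$, and the rest lie over $w$ or $\infty$.

Each component of $\hat\C\setminus A_0$ contains at most one critical value, and there is none on $\partial A_0$. So the complement of $Q=R^{-1}(A_0)$ consists of Jordan domains with disjoint closures, each containing at most one pole. In particular, $Q$ is connected. If $(A,D)$ is annular, or if $R$ has a finite pole, then one of these Jordan domains is bounded and contains a $w$-point $w'$ of $R$. In this case let $A'\subset Q$ be a closed annulus around that domain. Otherwise let $A'$ be a closed disc in $Q$ and let $w'$ be any $w$-point. Let $D'$ be a closed disc about $w'$ with $R(D')\subset B(w,\delta)$.

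Now let $\eps<\delta$. Then $Q\subset U$ and $D'\cap U=\emptyset$. If $T\subset V$ is compact, then $\Phi^{-1}(T)$ is a closed subset of the compact set $R^{-1}(\ol{N_\eps(T)})\subset X$. So $\Phi:U\to V$ is proper. Choose $\eps$ so small, independently of $V$, that Cauchy's estimate and Rouch\'e's theorem give exactly $d$ zeros of $\Phi-q$ and $\nu$ zeros of $\Phi'$ in $\{|R-q|<2\delta\}\subset Q$. There are no other zeros of $\Phi-q$. Each component of $U$ is mapped onto $V$ and so meets $Q$. Hence $U$ is connected and the degree is $d$.

Finally, suppose that $z\in U$ and $|R(z)-q|\ge2\delta$. Then $|R(z)-w|\ge3\delta$ as well, so $B(R(z),\delta)$ contains no critical value of $R$. This disc lies in $N_1(V)$. For the branch of $R^{-1}$ on it that takes $R(z)$ to $z$, Cauchy's estimate gives
\[
|(\Phi\circ R^{-1})'(R(z))-1|\le\eps/\delta<1.
\]
Thus $\Phi'(z)\ne0$.
\end{proof}

We make two observations about the use of this lemma. First, if $f$ maps a domain properly onto a Fatou component $V$, then that domain is a component of $f^{-1}(V)$ and hence a Fatou component.

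Second, let $a$, $b$ and $\kappa(a,b)$ be finite, with $(a,b)\ne(1,2)$. We associate with $(a,b)$ the pair
\begin{equation}\label{pair}
(d,\nu)=\begin{cases}(a,2a-2)&\text{if }b=1,\\ (a-1,a-2)&\text{if }b=2,\\ \text{the pair in \eqref{division}}&\text{if }b\ge3.\end{cases}
\end{equation}
In each case $R$ has $\kappa(a,b)$ finite poles and $a-2=d(b-2)+\nu$. So $c(V)=b$ implies $c(U)=a$, by the Riemann--Hurwitz formula.

The next lemma is a version of the ladder construction in [\ref{RS08}, Example~4]. Our half-strips are closed and vertical, and conformal maps from them onto half-planes are normalised to fix $\infty$.

\begin{lemma}\label{ladder}
Let $A$ be a closed annulus with piecewise smooth boundary, let $H$ be its bounded complementary component and let $q\in\inte A$. Suppose that either
\begin{itemize}
\item[(1)] $g=q+e^\psi$, where $\psi$ maps a half-strip $S$ conformally onto $\{\Re\zeta\le t\}$ and $e^t>{\rm diam}\,A$; or
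\item[(2)] $g(z)=q+(z-s)^m$ on $S=\ol B(s,t)$, where $t^m>{\rm diam}\,A$.
\end{itemize}
Suppose that $|f-g|<\eps$ on $S$ and that a Fatou component $V$ contains $N_\eps(A)$. Then $g^{-1}(A)$ lies in one Fatou component $U$, with $f(U)\subset V$. If $L\subset H$ is a hole of $V$, then each component of $g^{-1}(H)$ contains a hole of $U$ that is mapped onto $L$. There are infinitely many such components in case {\rm(1)}, and $m$ in case {\rm(2)}.
\end{lemma}

\begin{proof}
The set $A\setminus\{q\}$ is path connected and contains a loop that winds once round $q$. So $g^{-1}(A)$ is connected, and $f$ maps it into $V$. Since $q\notin\ol H$, each component $G$ of $g^{-1}(H)$ is a Jordan domain mapped conformally onto $H$, with $\partial G\subset U$. If $w\in L$, then $|g-w|\ge\eps$ on $\partial G$. So $f$ takes the value $w$ in $G$, by Rouch\'e's theorem. It does so in a hole of $U$, and Lemma~\ref{ends}(c) completes the proof.
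\end{proof}

\begin{proof}[Proof of Example~\ref{ex2}]
We treat one sequence $(c_n)$, placing $U_n$ in the strip $\Sigma_n=\{10n<\Re z<10n+10\}$. For several sequences, we give each its own infinite set of these strips and argue in the same way.

Suppose that $c_n=1$ for $n\ge N$, and put $z_n=10n+5$. Define $g=-10$ on $\ol B(-10,1)$ and on the lines $\Re z=10n$, $n\ge0$. For $n\ge N$, define $g=z_{n+1}$ on $\ol B(z_n,1)$. Allow the error $1/2$ on all these sets. For each $n<N$ we shall define $g$, with $\kappa(c_n,c_{n+1})$ simple poles, on a half-strip $S_n\subset\Sigma_n$. We then obtain $f$ from Lemma~\ref{approx}.

Whatever these later choices are, $f$ is transcendental and the lines lie in an attracting basin. For $n\ge N$, the disc $B(z_n,1)$ lies in a wandering domain $U_n\subset\Sigma_n$, which is not a Baker wandering domain. As $p(U_N)=0$, Theorem~\ref{main}(a) and~(b) show that all these components are simply connected. Also, $U_N$ fits the frame $(\ol B(z_N,1/2),\ol B(-10,1))$.

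Now let $n<N$. Suppose that the choices made so far ensure that $U_{n+1}\subset\Sigma_{n+1}$ has connectivity $b=c_{n+1}$ and fits a frame $(A,D)$, which is independent of $f$ and is annular if $b\ge2$. We define $g$ and the error on $S_n$ so as to ensure the same for $U_n$ and $a=c_n$. There are three cases.

\smallskip
{\it Case 1: $a<\infty$ and $(a,b)\ne(1,2)$.} Take $R$, $\eps$ and $(A',D')$ from Lemma~\ref{model} and \eqref{pair}. Choose an arc $\sigma\subset\hat\C$ that ends at $\infty$, satisfies $R(\sigma)\subset(-\infty,-1]\cup\{\infty\}$, and lies outside a disc containing $A'$, $D'$ and the finite poles of $R$. Let $\psi$ map $\inte S_n$ conformally onto $\hat\C\setminus\sigma$. It extends continuously to the boundary. Since $\infty$ is an endpoint of $\sigma$, we can arrange that only $\infty$ is mapped to $\infty$. Thus $g=R\circ\psi$ is finite and continuous on $S_n$, apart from $\kappa(a,b)$ simple poles in the interior. Allow the error $\eps$.

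As $U_{n+1}$ lies in the right half-plane, $R^{-1}(N_1(U_{n+1}))$ avoids $\sigma$. So Lemma~\ref{model} applies to $\Phi=f\circ\psi^{-1}$ and gives a component $U_n$ of connectivity $a$. It fits the frame formed by $\psi^{-1}(A')$ and a disc in $\psi^{-1}(D')$.

\smallskip
{\it Case 2: $(a,b)=(1,2)$.} As in [\ref{RS08}, Example~3], we use the exponential function. Write $D=\ol B(w,4\delta)$ and put $g=w+2\delta e^\psi$, where $\psi$ maps $S_n$ onto $\{\Re\zeta\ge0\}$. Choose closed discs $A'\subset\inte S_n$, with $g(A')\subset\inte A$, and $D'$, disjoint from $S_n$. Allow an error less than $\delta$ and so small that $f(A')\subset A$.

Then $f$ maps the edges of $S_n$ into $D$, so the Fatou component $U_n$ containing $A'$ lies in $S_n$. By Lemma~\ref{ends}(c), any hole of $U_n$ would be mapped onto the only hole of $U_{n+1}$, which contains $w$. But $f\ne w$ in $S_n$. So $U_n$ is simply connected, and it fits $(A',D')$.

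\smallskip
{\it Case 3: $a=\infty$.} Here $b\ge2$. Choose a smooth annulus $A_0\subset\inte A$ around $D$, and define $g$ by Lemma~\ref{ladder}(1), applied to $A_0$. Let $G$ be a component of $g^{-1}(H)$, let $A'\subset g^{-1}(A_0)$ be an annulus around $G$, and let $D'\subset G$ be a closed disc with $g(D')\subset\inte D$. If the error is small enough, then Lemma~\ref{ladder}, with $L\supset D$, gives an infinitely connected component $U_n$ that fits $(A',D')$.

\smallskip
In each case $U_n$ avoids the attracting basin and so lies in $\Sigma_n$. This completes the induction.
\end{proof}

Example~\ref{ex3} needs a different method, because we must control $f$ on annuli about $0$. We use an infinite product of the kind introduced by Baker [\ref{B76}]. Entire functions with doubly connected Baker wandering domains were first constructed in [\ref{KS}], and examples with holes accumulating at the inner or outer boundary appear in [\ref{BZ}]. What we need in addition is stability under perturbation, together with spare zeros at which to insert the functions from Lemma~\ref{model}.

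Fix $\alpha,\beta\in\{0,1\}$ and a sequence of integers $m_n$, with $1\le m_n\le n$, that takes each positive integer value infinitely often. Put
\[
h(z)=z^{30}\prod_{n=1}^\infty\Bigl(1+\frac z{x_n}\Bigr)\Bigl(1+\frac z{u_n}\Bigr)^{\alpha}\Bigl(1+\frac z{v_n}\Bigr)^{\beta}\Bigl(1+\frac z{y_n}\Bigr)\Bigl(1+\frac z{t_n}\Bigr)^{m_n},
\]
where $u_n=10^5x_n$, $v_n=10^{-5}y_n$ and $t_n=\sqrt{y_nx_{n+1}}$. Let $P(r)$ be obtained from this product by replacing $z^{30}$ by $r^{30}$ and each $1+z/s$ by $\max\{1,r/s\}$. We define
\[
x_1=10^{20},\qquad y_1=10^{40},\qquad x_{n+1}=P(200x_n),\qquad y_{n+1}=P(y_n/200).
\]
Only the factors with $s<y_n$ enter the last two formulas, so this is a valid recursion. We have $P(\lambda r)\ge\lambda^{30}P(r)$ for $\lambda\ge1$, and induction gives
\begin{equation}\label{gaps}
y_n/x_n\ge10^{20n},\qquad t_n/y_n=x_{n+1}/t_n\ge10^{20n}.
\end{equation}
In particular, $h$ is entire. Write $A_n(\lambda)=\{\lambda x_n\le|z|\le y_n/\lambda\}$ and $E_0=\{0\}\cup\bigcup_{n} A_n(100)$.

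\begin{lemma}\label{base}
Let $f=h\tau$, where $\tau$ is rational and $|\tau-1|<1/20$ on $E_0$. Then $f$ has Baker wandering domains $V_n$, $n\ge1$, with $f(V_n)=V_{n+1}$ and $A_n(10^8)\subset V_n\subset A_n(150)$. For
\[
(\alpha,\beta)=(0,0),\ (0,1),\ (1,0),\ (1,1),
\]
their type is $(0,2)$, $(1,1)$, $(C,1)$, $(C,0)$, respectively.
\end{lemma}

\begin{proof}
The quotient $|h(z)|/P(|z|)$ is a product of factors $|1+\theta|$, where $\theta$ is whichever of $z/s$ and $s/z$ has modulus at most $1$. By \eqref{gaps}, on $A_n(100)$ the sum of the $|\theta|$ with $s\ne u_n,v_n$ is less than $0.011$. Let
\[
T_n=A_n(400)\setminus\bigl(B(-u_n,u_n/2)\cup B(-v_n,v_n/2)\bigr).
\]
The factors for $u_n$ and $v_n$ are at most $2$, and at each point one of them is within $10^{-5}$ of $1$. On $T_n$ they are at least $1/3$. Hence $|f(z)|<3P(|z|)$ on $A_n(100)$ and $|f(z)|>P(|z|)/4$ on $T_n$. It follows that
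\begin{equation}\label{upper}
|f(z)|<10^{-8}y_{n+1},\quad\text{for }100x_n\le|z|\le y_n/400,
\end{equation}
and that $f(T_n)\subset A_{n+1}(10^8)\subset\inte T_{n+1}$. So $T_n$ lies in a Fatou component $V_n$ in which the iterates tend to $\infty$.

For $100x_n\le|z|\le1000x_n$, we have $f(z)=cz^d(1+\theta(z))$, where $|cz^d|=P(|z|)$, $d\ge30$ and $|\theta(z)|<0.1$. Thus $|f|<x_{n+1}$ on $|z|=150x_n$. Also, Cauchy's estimate in the variable $\log z$ gives $|zf'(z)/f(z)|\ge29$ in the collar $I_n=\{150x_n\le|z|\le400x_n\}$.

Suppose that $V_n$ contains a path crossing $I_n$. Its image contains a path crossing $I_{n+1}$, and so on. By compactness, there is a $z\in V_n$ with $f^k(z)\in I_{n+k}$ for all $k$. At $z$, the functions $f^k/x_{n+k}$ are bounded and their derivatives tend to $\infty$. However, for large $k$ we have $f(-x_{n+k})=f(0)=0$, so these functions omit $0$ and $-1$ in $V_n$. This contradicts Montel's theorem. The same argument, with the functions $f^k/y_{n+k}$, applies to the collar $\{y_n/400\le|z|\le y_n/150\}$. Hence $V_n\subset A_n(150)$, and the $V_n$ are Baker wandering domains.

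Call the hole of $V_n$ containing $0$ {\it central}. Call any other hole {\it low} or {\it high} according as it lies inside or outside $A_n(10^8)$. Low and high holes contain no poles. By Lemma~\ref{ends}(c) and \eqref{upper}, $f_*$ takes all holes to holes, and takes low holes to low or central ones.

If $\alpha=1$, then the zero $-u_n$ lies in a low hole. If $\alpha=0$, then low holes contain no zeros, so they are mapped onto low holes. The iterates then tend to $\infty$ uniformly inside any Jordan curve in $V_n$ that surrounds only low holes, so there are no low holes. Similarly, if $\beta=1$, then $-v_n$ lies in a high hole. If $\beta=0$, then $|f(z)|>P(|z|)/4>10^8x_{n+1}$ on high holes. So they are mapped onto high holes, and again there are none.

This settles the case $(\alpha,\beta)=(0,0)$. In the other cases $c(V_n)\ge3$ for all $n$, so $c(V_n)=\infty$ by Theorem~A(c). In the case $(0,1)$, the central hole is isolated, and hence so are all holes, by Lemma~\ref{absorb}(c). In the case $(1,0)$, the outer end is isolated, so some hole is not isolated, and hence none is. In the case $(1,1)$, the annuli of Lemma~\ref{absorb} eventually meet the annuli $A_n(10^8)$, so they have at least two ends on each side. By Lemma~\ref{absorb}(b), no end is isolated. This gives the stated types.
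\end{proof}

\begin{proof}[Proof of Example~\ref{ex3}]
Let $f_0=h\tau_0$, where $\tau_0$ is rational and $\tau_0(\infty)=1$. We say that a statement holds {\it near} $f_0$ if, for some $\delta,r>0$, it holds for every $f=f_0\tau$ with $\tau$ rational and $|\tau-1|<\delta$ on $E_0\cup B(0,r)$. Near $h$, the component $V_1$ of Lemma~\ref{base} lies in $B(0,y_1)$ and fits the annular frame $(A_1(10^8),\ol B(0,1))$.

Suppose that, near $f_0$, there is a Fatou component $V\subset B(0,M)$ that fits a fixed annular frame. Given $(d,\nu)$, take $R$ and $\eps$ from Lemma~\ref{model}, and write $R(\zeta)\sim c\zeta^m$ as $\zeta\to\infty$. For large $n$ with $m_n=m$, we can write
\[
f_0(z)=c\zeta^m\phi_n(z),\qquad\text{where }\zeta=\lambda_n(z+t_n)\text{ and }\phi_n(-t_n)=1.
\]
Let $n\to\infty$ through such values. By \eqref{gaps}, we have $\phi_n\to1$ uniformly in $B(-t_n,1)$, and $|c\lambda_n^m|\sim P(t_n)/t_n^m\to\infty$. So $R(\zeta)/(c\zeta^m)\to1$ uniformly for $z\notin B(-t_n,1)$. Put
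\[
f_1(z)=f_0(z)\,\frac{R(\zeta)}{c\zeta^m}=R(\zeta)\phi_n(z).
\]

If $n$ is large enough, then the finitely many statements already obtained near $f_0$ hold near $f_1$. The only new poles come from the finite poles of $R$. Moreover, $R^{-1}(B(0,M+1))$ is bounded. So, near $f_1$, we have $|f(z)-R(\zeta)|<\eps$ for $\zeta$ in this set. By Lemma~\ref{model}, near $f_1$ there is a Fatou component $U\subset B(-t_n,1)$, fitting a fixed annular frame, such that $f:U\to V$ is proper, of degree $d$, with $\nu$ critical points. This step can therefore be repeated.

Suppose that $(c_n)$ satisfies (ii), with $c_n=2$ for $n\ge N$. Start with $\alpha=\beta=0$ and $U_N=V_1$, and perform the step for $n=N-1,\ldots,0$, using the pair \eqref{pair} for $(c_n,c_{n+1})$. This gives the required function. In particular, the sequences $m,2,2,\ldots$ give the types $(0,m)$. The function $h$ with $\alpha=\beta=1$ gives (iii) and the type $(C,0)$.

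For the types $(1,m)$ and $(C,m)$ with $m\ge1$, start with $V_1$ of type $(1,1)$ or $(C,1)$, and perform one step with $d=m$ and $\nu=2m-2$. If $V'$ is a large member of a smooth exhaustion of $V_1$, then its preimage in $U$ has connectivity $m\,c(V')$, by the Riemann--Hurwitz formula. Hence each boundary curve of $V'$ has $m$ preimage curves, and each end of $V_1$ has exactly $m$ preimages under $f_*$. Lemma~\ref{ends}(b) shows that $U$ has the required type.
\end{proof}

In the last example we alternate two operations. A ladder raises $k$ by one, but leaves the end in $\E^{(k)}$ as the outer end. The pole then turns a copy of the ladder inside out, so that this end becomes a hole. An auxiliary orbit, which passes through a hole of every ladder, lets us use the same pole each time.

\begin{proof}[Proof of Example~\ref{ex4}]
For $j\ge1$, put $z_j=100j$ and $s_j=z_j+100i$. Consider the pairs $(A,\mu)$, where $\mu\ge1$ is an integer and $A\subset\{1/4<|z|<3\}$ is a closed annulus around $0$, bounded by polygons with rational vertices. Let $(A_j,\mu_j)$ run through each such pair infinitely often. Let $H_j$ be the bounded complementary component of $A_j$, and choose $q_j\in\inte A_j$. Define
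\[
g(z)=\begin{cases}
z_1+1/z&\text{on }\ol B(0,4),\\
20&\text{on }\ol B(20,1)\text{ and on the lines }\Re z=z_j-50,\\
q_j+(z-s_j)^{\mu_j}&\text{on }\ol B(s_j,10),\\
q_j+\exp\psi_j(z)&\text{on }S_j,\\
a_j+(z-z_j)^{l_j}&\text{on }\ol B(z_j,2),
\end{cases}
\]
where $\psi_j$ maps a half-strip $S_j$ onto $\{\Re\zeta\le2\}$. We now choose $S_j$, $a_j$ and $l_j$.

Let $G_j\subset S_j$ be a component of $g^{-1}(H_j)$. As $H_j\supset B(0,1/4)$, there is a Jordan domain $\Omega_j$, with closure in $G_j$, that $g^2$ maps conformally onto $B(z_{j+1},3)$. Let $b_j\in\Omega_j$ be the preimage of $z_{j+1}$. By dilating $S_j$, and changing $\psi_j$ accordingly, we arrange that
\[
\ol{N_1(\Omega_j)}\subset G_j\quad\text{and}\quad|(g^2)'|<1/10\ \text{ on }\ol{N_1(\Omega_j)}.
\]
By translating, we arrange that the $S_j$ are disjoint and $S_j\subset\{\Re z<-10j\}$. Put $a_j=1/(b_j-z_1)$, and take $l_j\ge3$ so large that $g^2(\ol B(z_j,1/2))\subset B(b_j,1/2)$. Note that $B(b_j,1/2)\subset\Omega_j$. So the set
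\[
\Delta_j=\{z\in B(z_j,2):z_1+1/g(z)\in\Omega_j\}
\]
is a Jordan domain with $\ol B(z_j,1/2)\subset\Delta_j\subset B(z_j,1)$.

Apply Lemma~\ref{approx}, with error $1/20$ on the sets in the first two lines of the definition of $g$, and error $\eps_j<1/j$ on the other three sets with index $j$. By uniform continuity, we can take $\eps_j$ so small that $|f^2-g^2|<1/10$ on $\ol{\Delta_j}\cup N_1(\Omega_j)$. Then $f^4$ is analytic on $\ol{\Delta_j}$ and $|f^4-g^4|<1/4$ there. Hence
\begin{equation}\label{return}
f^2(z_j)\in G_j,\quad f^4(\ol B(z_j,\tfrac12))\subset B(z_{j+1},\tfrac12),\quad |f^4-z_{j+1}|>2\ \text{ on }\partial\Delta_j.
\end{equation}

The only pole of $f$ is the simple pole at $0$. The lines lie in an attracting basin, so there are no Baker wandering domains. By \eqref{return}, the discs $\ol B(z_j,1/2)$ lie in distinct Fatou components, all in one forward orbit. The annulus $\{5/2\le|z|\le4\}$ is mapped into $B(z_1,1/2)$, so it lies in a multiply connected wandering domain $W$.

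By Lemma~\ref{survive}, $e(W)\ge2$. So Lemma~\ref{count} gives $e(W)=2$, and $e=1$ for all other components. By Theorem~\ref{main}(b), there is a last multiply connected component in the orbit of $W$. It has $e=c\ge2$, so it is $W$ itself, and $c(W)=2$.

By the argument principle, $f$ takes each value outside $\ol B(z_1,1/2)$ exactly once in $B(0,5/2)$. This gives a univalent inverse branch
\[
\phi:\hat\C\setminus\ol B(z_1,1/2)\to B(0,5/2),\qquad\phi(\infty)=0.
\]

In a domain of type $(k,1)$, we call the end in $\E^{(k)}$ the {\it top end}. Put $X_0=W$. We claim that, for each $k\ge1$, there is a component $X_k\subset\{1/4<|z|<3\}$ of type $(k,1)$, eventually mapped into $W$, whose top end is a hole containing $0$.

Given $X_k$ with $k\ge0$, choose $j$ with $N_{\eps_j}(A_j)\subset X_k$. Lemma~\ref{ladder}(1) gives a component $L\supset\partial G_j$, with $f(L)\subset X_k$, that has infinitely many holes over the hole of $X_k$ containing $0$. By Lemma~\ref{ends}(b), $\E^{(k)}(L)$ is infinite and $\E^{(k+1)}(L)$ contains no finite end. So $L$ has type $(k+1,1)$ and its top end is its outer end. Call a Fatou component with these two properties {\it good}.

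Since $W$ is wandering, $f^2(z_j)\notin L$. So $f^2(z_j)$ lies in a hole of $L$, by \eqref{return}. Also $L\subset\{\Re z<50\}$, so $\phi$ maps the holes of $L$ to those of $\phi(L)$. Hence $\phi(L)\subset B(0,5/2)$ is good and surrounds $f(z_j)$.

We pull this component back by means of the following observation. Let $\Phi$ be an iterate of $f$ that is analytic on the closure of a bounded Jordan domain $G$, and let $D$ be a disc that avoids $\Phi(\partial G)$. Suppose that $x\in G$ and that a good component $Y$, with $\ol Y\subset D$, surrounds $\Phi(x)$. Then some good component $Y'$ of $\Phi^{-1}(Y)$, with $\ol{Y'}\subset G$, surrounds $x$. Indeed, take a Jordan curve in $Y$ around $\Phi(x)$ that avoids the critical values of $\Phi|_G$. The component of the preimage of its interior that contains $x$ is a Jordan domain in $G$. Let $Y'$ be the Fatou component containing the boundary of this domain. Then $Y'$ surrounds $x$, and $\ol{Y'}$ avoids $\partial G$. By Lemma~\ref{ends}(c), the holes of $Y'$ are mapped to holes. So the outer end of $Y'$ is the only end over the outer end of $Y$, and $Y'$ is good by Lemma~\ref{ends}(b).

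Apply this first to $\phi(L)$, with $\Phi=f$, $G=B(z_j,2)$, $D=B(0,3)$ and $x=z_j$. Then, using \eqref{return}, apply it with $\Phi=f^4$, $G=\Delta_i$, $D=B(z_{i+1},2)$ and $x=z_i$, for $i=j-1,\ldots,1$. Here we use the fact that a Fatou component which surrounds $z_{i+1}$ also surrounds $\ol B(z_{i+1},1/2)$. We obtain a good component $Y\subset B(z_1,2)$ that surrounds $\ol B(z_1,1/2)$.

Put $X_{k+1}=\phi(Y)$. The map $\phi$ takes the outer end of $Y$ onto a hole of $X_{k+1}$ containing $0$. Since $|f-z_1|>3$ for $|z|\le1/4$, we have $X_{k+1}\subset\{1/4<|z|<3\}$. This proves the claim.

Finally, let $k,m\ge1$, and choose $j$ with $\mu_j=m$ and $N_{\eps_j}(A_j)\subset X_k$. Lemma~\ref{ladder}(2) gives a component $U$ with at least $m$ holes over the top end of $X_k$. Since $|f|>3$ on $\partial B(s_j,10)$, we have $U\subset B(s_j,10)$. So the holes of $U$ are mapped onto holes, and its outer end lies over the outer end of $X_k$. Every end of $U$ over the top end is therefore a hole containing a zero of $f$. By Rouch\'e's theorem, $f$ has only $m$ zeros in $B(s_j,10)$. Hence $U$ has type $(k,m)$, by Lemma~\ref{ends}(b).
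\end{proof}

\section{References}
\begin{enumerate}

\item\label{B75} I.N. Baker, The domains of normality of an entire function, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.}, 1 (1975), 277--283.

\item\label{B76} I.N. Baker, An entire function which has wandering domains, {\it J. Austral. Math. Soc. Ser. A}, 22 (1976), 173--176.

\item\label{B84} I.N. Baker, Wandering domains in the iteration of entire functions, {\it Proc. London Math. Soc.} (3), 49 (1984), 563--576.

\item\label{B87} I.N. Baker, Wandering domains for maps of the punctured plane, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.}, 12 (1987), 191--198.

\item\label{BKL} I.N. Baker, J. Kotus and Y. L\"u, Iterates of meromorphic functions II: Examples of wandering domains, {\it J. London Math. Soc.} (2), 42 (1990), 267--278.

\item\label{Berg} W. Bergweiler, Iteration of meromorphic functions, {\it Bull. Amer. Math. Soc.}, 29 (1993), 151--188.

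\item\label{BRS} W. Bergweiler, P.J. Rippon and G.M. Stallard, Multiply connected wandering domains of entire functions, {\it Proc. London Math. Soc.} (3), 107 (2013), 1261--1301.

\item\label{BZ} W. Bergweiler and J.-H. Zheng, On the uniform perfectness of the boundary of multiply connected wandering domains, {\it J. Aust. Math. Soc.}, 91 (2011), 289--311.

\item\label{Bol} A. Bolsch, Periodic Fatou components of meromorphic functions, {\it Bull. London Math. Soc.}, 31 (1999), 543--555.

\item\label{DN} S. Das and T. Nayak, A survey of Baker wandering domains, arXiv:2604.08264.

\item\label{DF} P. Dom\'inguez and N. Fagella, Existence of Herman rings for meromorphic functions, {\it Complex Var. Theory Appl.}, 49 (2004), 851--870.

\item\label{EL} A. Eremenko and M. Lyubich, Examples of entire functions with pathological dynamics, {\it J. London Math. Soc.} (2), 36 (1987), 458--468.

\item\label{Fer} G.R. Ferreira, Multiply connected wandering domains of meromorphic functions: internal dynamics and connectivity, {\it J. London Math. Soc.} (2), 106 (2022); arXiv:2108.09171.

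\item\label{FR} G.R. Ferreira and L. Rempe, Classifying multiply connected wandering domains, arXiv:2405.12165.

\item\label{Gai} D. Gaier, {\it Lectures on complex approximation}, Birkh\"auser, 1987.

\item\label{HWZ} J. Huang, C. Wu and J.-H. Zheng, Connectivity of Fatou components of meromorphic functions, arXiv:2211.14258.

\item\label{KS} M. Kisaka and M. Shishikura, On multiply connected wandering domains of entire functions, {\it Transcendental dynamics and complex analysis}, Cambridge University Press, 2008, 217--250.

\item\label{Kur} K. Kuratowski, {\it Topology, Volume II}, Academic Press, 1968.

\item\label{MRW} D. Mart\'i-Pete, L. Rempe and J. Waterman, Bounded Fatou and Julia components of meromorphic functions, arXiv:2204.11781.

\item\label{MS} S. Mazurkiewicz and W. Sierpi\'nski, Contribution \`a la topologie des ensembles d\'enombrables, {\it Fund. Math.}, 1 (1920), 17--27.

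\item\label{QW} L. Qiu and S. Wu, Weakly repelling fixed points and multiply-connected wandering domains of meromorphic functions, {\it Sci. China Ser. A}, 49 (2006), 267--276.

\item\label{Ric} I. Richards, On the classification of noncompact surfaces, {\it Trans. Amer. Math. Soc.}, 106 (1963), 259--269.

\item\label{RS08} P.J. Rippon and G.M. Stallard, On multiply connected wandering domains of meromorphic functions, {\it J. London Math. Soc.} (2), 77 (2008), 405--423. Results are numbered as in arXiv:0711.2582.

\item\label{RS19} P.J. Rippon and G.M. Stallard, Eremenko points and the structure of the escaping set, {\it Trans. Amer. Math. Soc.}, 372 (2019), 3083--3111.

\item\label{Zhe} J.-H. Zheng, On multiply-connected Fatou components in iteration of meromorphic functions, {\it J. Math. Anal. Appl.}, 313 (2006), 24--37.

\end{enumerate}

\end{document}
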